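\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\atsp}{\ensuremath{\mathsf{ATSP}}\xspace}
\newcommand{\dl}{\ensuremath{\mathsf{DirLat}}\xspace}
\newcommand{\lat}{\operatorname{lat}}

\begin{document}

\title{A Simple Constant-Factor Approximation for Directed Latency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that Directed Latency has a constant-factor approximation. The problem asks for a path from a depot through all clients of an asymmetric metric that minimizes the sum of the arrival times. Friggstad and Swamy obtained a constant factor in time $n^{O(\log n)}$, and Blauth and Mousavi later obtained one in polynomial time. Both round a latency LP that has been strengthened by guessing.

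Our algorithm runs in polynomial time. It needs no latency LP and no integrality gap bound for paths. A counting test determines the phases in which a client may be served, and one prize-collecting path per phase chooses among them. Beyond textbook facts, the proof uses only the constant-factor LP rounding for Asymmetric TSP and splitting-off in Eulerian digraphs.
\end{abstract}

\section{Introduction}

An instance of the {\em Directed Latency} problem (\dl) consists of a set $V$ of $n$ clients, a depot $r\notin V$, and an asymmetric metric $c$ on $V\cup\{r\}$. This means the distances are nonnegative rationals with $c_{u,u}=0$ and $c_{u,v}\le c_{u,w}+c_{w,v}$. A path is {\em rooted} if it starts at $r$. For a rooted path $P$, write $c(P)$ for its length and $c_P(v)$ for the length of its prefix ending at $v$. The task is to find a rooted Hamiltonian path of minimum {\em latency} $\lat(P)=\sum_{v\in V}c_P(v)$.

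The main theorem of Friggstad and Swamy \cite{FS20} is that \dl can be approximated within a constant factor in time $n^{O(\log n)}$. We prove this theorem by a simpler argument, which also brings the running time down to a polynomial.

\subsection{Related Work}

In symmetric metrics, Blum et al.\ \cite{Blum94} obtained a constant factor by concatenating tours at geometrically growing scales. Prize-collecting paths were used as a subroutine in that setting by Archer and Blasiak \cite{AB10}. In asymmetric metrics a return to the depot may be unaffordable, so joining one piece of the route to the next is a central difficulty. Nagarajan and Ravi \cite{NR08} gave an $O(n^{1/2+\epsilon})$-approximation for \dl, and Friggstad, Salavatipour, and Svitkina \cite{FSS13} gave an $O(\log n)$-approximation.

Friggstad and Swamy \cite{FS20} guess $O(\log n)$ clients of an optimal path, along with their arrival times, and fix them in a time-indexed LP. To round this LP, they bound the integrality gap of a path relaxation with weakened cut constraints. That bound extends the analysis of laminar dual solutions by K\"ohne, Traub, and Vygen \cite{KTV20}. It rests in turn on the rounding theorem for Asymmetric TSP (\atsp) of Svensson, Tarnawski, and V\'egh \cite{STV20}, whose constant was improved by Traub and Vygen \cite{TV22}.

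The first constant-factor approximation in polynomial time is due to Blauth and Mousavi \cite{BM25}, who also round a strengthened latency LP. We owe to them the idea of cutting the optimal path into groups of geometrically decreasing size and guessing only coarse information about the groups.

Our subroutine combines two known techniques: the threshold rounding of Bienstock et al.\ \cite{BGSW93} and the path-merging argument of Feige and Singh \cite{FeigeS07}. The step between them, cutting a tour at its long edges, is a variant of the reduction in \cite{FeigeS07} that is also used by Li \cite{Li26}. Zhao and Xiao \cite[Theorem 4]{ZX26} recently proved a stronger guarantee than the one our subroutine provides, by a much longer argument. We do not use their result.

\subsection{Results and Techniques}

Let $\alpha\ge 1$ be a constant such that the Held--Karp relaxation of \atsp can be rounded within a factor $\alpha$ in polynomial time (Theorem \ref{thm:atsp}). One may take $\alpha=23$. Throughout, $\gamma=4\alpha+1$.

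\begin{theorem}\label{thm:main}
\dl has a deterministic polynomial-time $200\gamma$-approximation. In particular, it has a constant-factor approximation running in time $n^{O(\log n)}$.
\end{theorem}

Call an instance {\em integral} if the distances between distinct nodes are positive integers. Routine rounding lets us work with such instances.

\begin{theorem}\label{thm:scaling}
Suppose a polynomial-time algorithm finds, in any integral instance, a rooted Hamiltonian path of latency at most $\beta\cdot\lat(P^*)$ for every rooted Hamiltonian path $P^*$ with $c(P^*)\le 25n^3$. Then \dl has a polynomial-time $\frac{25}{24}\beta$-approximation.
\end{theorem}

Our one subroutine finds a short path that may skip clients at a price. For a path $Q$, let $V-Q$ be the set of clients not on $Q$. For $S\subseteq V$, let $\pi(S)=\sum_{v\in S}\pi(v)$.

\begin{theorem}\label{thm:pc}
Given an integral instance, an integer budget $L\ge1$, and penalties $\pi:V\to\mathbb Z_{\ge0}$, we can find a rooted path $Q$ with $c(Q)\le\gamma L$ such that
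\[
\pi(V-Q)\le 3\,\pi(V-P)\qquad\text{for every rooted path $P$ with } c(P)\le L.
\]
The running time is polynomial in $L$ and the input size.
\end{theorem}

To derive Theorem \ref{thm:main}, we divide an optimal path into phases, each of which halves the number of waiting clients. We guess, within a factor of two, the time at which each phase ends. A client of phase $i$ is close {\em from} all earlier clients and close {\em to} all clients of phase $i+1$. We do not know these two sets, but we know roughly how large they are. So we call a client eligible for phase $i$ if it is close from, and close to, enough clients. By the pigeonhole principle, it is cheap to travel from any client eligible for phase $i$ to any client eligible for a phase $j\ge i+2$. This takes the place of the guessed clients in \cite{FS20}.

Next we put each client in a bucket for which it is eligible. The penalty for skipping a client in one phase is the wait until its next eligible phase, so the penalties telescope to the latency. The counting argument says nothing about consecutive buckets. We deal with those by making every two consecutive buckets lie on a common short path.

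\medskip\noindent
{\bf Outline of the Paper}\\
Section \ref{sec:dl} deduces Theorem \ref{thm:main} from Theorems \ref{thm:scaling} and \ref{thm:pc}. The subroutine is built in Section \ref{sec:pc}, and the rounding of distances is carried out in Appendix \ref{app:scaling}.

\section{An $O(1)$-Approximation in Polynomial Time}\label{sec:dl}

In view of Theorem \ref{thm:scaling}, fix an integral instance and a rooted Hamiltonian path $P^*$ with $c(P^*)\le25n^3$. Let $m=\lfloor\log_2n\rfloor+1$, and let $n_i=2^{m-i}$ for $1\le i\le m+1$. A {\em guess} is a sequence of powers of two
\[
1\le L_1\le L_2\le\dots\le L_{m+1}\le 50n^3 .
\]
With $q=\lfloor\log_2(50n^3)\rfloor$, the number of guesses is $\binom{m+1+q}{q}\le2^{m+1+q}=O(n^4)$. Each guess determines the following sets and penalties.

\begin{definition}\label{def:eligible}
For $1\le i\le m$, the set $E_i$ of clients {\bf eligible} for phase $i$ consists of all $v\in V$ with
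\[
\bigl|\{w\in V: c_{w,v}>L_i\}\bigr|<2n_i
\qquad\text{and}\qquad
\bigl|\{w\in V: c_{v,w}\le L_{i+1}\}\bigr|\ge n_{i+1}.
\]
\end{definition}

Let $T_i=L_1+\dots+L_{i+1}$ for $1\le i\le m$. A client in bucket $i$ will be reached by time $O(T_i)$. We also use a dummy index $\infty$, with $T_\infty=7nT_m$, for clients that receive no bucket.

\begin{definition}\label{def:penalty}
Let $A(v)=\{i:v\in E_i\}\cup\{\infty\}$. For each finite $i\in A(v)$, the {\bf penalty} of $v$ in phase $i$ is $p_i(v)=T_j-T_i$, where $j$ is the next larger element of $A(v)$. For all other $i\in\{0,\dots,m+1\}$, let $p_i(v)=0$.
\end{definition}

\medskip\hrule
\begin{algorithm}[{\bf Directed Latency via prize-collecting paths}]\label{alg:dl}
~\\
Input: an integral instance $(V\cup\{r\},c)$.\\
Output: a rooted Hamiltonian path.
\end{algorithm}
\begin{enumerate}[label=D\arabic*., ref=D\arabic*, topsep=0ex, itemsep=0.5ex, leftmargin=*]
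\item For each guess $L_1,\dots,L_{m+1}$:
\begin{enumerate}[label*=\arabic*., ref=\theenumi.\arabic*, topsep=0ex, itemsep=0.3ex, leftmargin=*]
\item For $1\le i\le m+1$, apply Theorem \ref{thm:pc} with budget $L_i$ and penalties $\pi_i=p_{i-1}+p_i$ to obtain a rooted path $Q_i$.
\item For $v\in V$, let $b(v)$ be the least $i\le m$ such that $v\in E_i$ and $v$ lies on both $Q_i$ and $Q_{i+1}$. Set $b(v)=\infty$ if there is no such $i$, and discard the guess if this happens for any client. Otherwise form the {\em buckets} $B_i=\{v:b(v)=i\}$, with $B_{m+1}=\emptyset$. Note that $Q_{i+1}$ contains $B_i\cup B_{i+1}$.
\item\label{step:rounds} Build a path $\widehat P$ from $r$ in rounds $i=1,\dots,m$. In round $i$, list the unvisited clients of $B_i\cup B_{i+1}$ in their order on $Q_{i+1}$. Visit them in this order, and stop as soon as all of $B_i$ has been visited. (The round is empty if $B_i$ has no unvisited client.)
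\end{enumerate}
\item Output a path $\widehat P$ of least latency, or any rooted Hamiltonian path if all guesses were discarded.
\end{enumerate}
\smallskip\hrule\medskip

For the analysis, let $h(v)$ be the number of clients on $P^*$ from $v$ onward, including $v$. The {\em phase} $b^*(v)$ of $v$ is the index $i\in\{1,\dots,m\}$ with $n_i\le h(v)<2n_i$. Phase $1$ is nonempty, and each phase $i\ge2$ has exactly $n_i$ clients. Let $P^*_i$ be the prefix of $P^*$ formed by $r$ and the clients of phase at most $i$, so $P^*_{m+1}=P^*_m=P^*$.

From now on, consider the guess in which $L_i$ is $c(P_i^*)$ rounded up to a power of two. We first check that the times $T_i$ are a good measure of the latency of $P^*$.

\begin{lemma}\label{lem:opt}
$\sum_{v\in V}T_{b^*(v)}\le16\lat(P^*)$.
\end{lemma}
\begin{proof}
The term $L_i$ occurs in $T_{b^*(v)}$ only if $b^*(v)\ge i-1$, which implies $h(v)<4n_i$. So it occurs for at most $4n_i$ clients. Let $e_v$ be the edge of $P^*$ entering $v$. It lies on $P_i^*$ exactly when $i\ge b^*(v)$, and $\sum_{i\ge b^*(v)}n_i\le 2n_{b^*(v)}\le2h(v)$. Therefore
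\[
\sum_{v}T_{b^*(v)}\le4\sum_{i=1}^{m+1}n_iL_i\le8\sum_{i=1}^{m+1}n_i\,c(P_i^*)\le16\sum_vh(v)\,c_{e_v}=16\lat(P^*).\qedhere
\]
\end{proof}

\subsection{Bounding the Latency of $\widehat P$}

We need two facts about eligibility.

\begin{lemma}\label{lem:eligible}
{\rm(a)} Every client of phase $i$ lies in $E_i$.\quad
{\rm(b)} If $u\in E_i$, $v\in E_j$, and $j\ge i+2$, then $c_{u,v}\le2L_j$.
\end{lemma}
\begin{proof}
(a) Let $b^*(v)=i$. A client $w$ with $c_{w,v}>L_i$ must follow $v$ on $P^*$, and there are $h(v)-1<2n_i$ clients that do so. If $i<m$, the $n_{i+1}$ clients $w$ of phase $i+1$ follow $v$ on $P^*_{i+1}$, so they satisfy $c_{v,w}\le L_{i+1}$. If $i=m$, then $n_{i+1}=1/2$ and the single client $w=v$ suffices.

(b) At least $n_{i+1}\ge2n_j$ clients $w$ have $c_{u,w}\le L_{i+1}$, and fewer than $2n_j$ clients have $c_{w,v}>L_j$. Hence some $w$ gives $c_{u,v}\le c_{u,w}+c_{w,v}\le L_{i+1}+L_j\le2L_j$.
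\end{proof}

Next we compare the buckets with the phases of $P^*$.

\begin{lemma}\label{lem:buckets}
$\sum_{v\in V}T_{b(v)}\le6\sum_{v\in V}T_{b^*(v)}$. In particular, the guess is not discarded.
\end{lemma}
\begin{proof}
Let $\tau(v)=T_{\min A(v)}$. The penalties telescope: for every $j\in A(v)$,
\begin{equation}\label{eq:tele}
\sum_{i<j}p_i(v)=T_j-\tau(v).
\end{equation}
This applies to $j=b(v)$ by definition, and to $j=b^*(v)$ by Lemma \ref{lem:eligible}(a).

If $i<b(v)$ and $p_i(v)>0$, then $v\in E_i$, so $Q_i$ or $Q_{i+1}$ misses $v$. Both $\pi_i(v)$ and $\pi_{i+1}(v)$ contain the term $p_i(v)$. Thus \eqref{eq:tele} gives
\[
\sum_v\bigl(T_{b(v)}-\tau(v)\bigr)\le\sum_{i=1}^{m+1}\pi_i(V-Q_i).
\]
The path $P_i^*$ has length at most $L_i$, and it misses $v$ exactly when $i<b^*(v)$. By Theorem \ref{thm:pc} and \eqref{eq:tele},
\[
\sum_{i=1}^{m+1}\pi_i(V-Q_i)\le3\sum_v\ \sum_{1\le i<b^*(v)}\bigl(p_{i-1}(v)+p_i(v)\bigr)\le6\sum_v\bigl(T_{b^*(v)}-\tau(v)\bigr).
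\]
The inequality of the lemma follows because $\tau(v)\ge0$. Its right side is at most $6nT_m<T_\infty$, so every $b(v)$ is finite.
\end{proof}

It remains to bound the lengths of the rounds, including the edges that join them.

\begin{lemma}\label{lem:stitch}
$c_{\widehat P}(v)\le2\gamma\,T_{b(v)}$ for every $v\in V$.
\end{lemma}
\begin{proof}
All of $B_i$ is visited by the end of round $i$. So it suffices to show that a nonempty round $i$ adds length at most $2\gamma L_{i+1}$. Let $v$ be the first client of the round and $u$ its predecessor on $\widehat P$. From $v$ onward the round follows the order of $Q_{i+1}$, so this part has length at most $c(Q_{i+1})\le\gamma L_{i+1}$.

We claim that also $c_{u,v}\le\gamma L_{i+1}$. If $u=r$, this holds because $v$ lies on the rooted path $Q_{i+1}$. Otherwise $u$ is the last client of some round $k<i$, so $u\in B_k$. Since $b(v)\in\{i,i+1\}$, we have $b(v)\ge k+1$.
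\begin{itemize}[topsep=0.5ex, itemsep=0ex]
\item If $b(v)\ge k+2$, Lemma \ref{lem:eligible}(b) gives $c_{u,v}\le2L_{b(v)}\le\gamma L_{i+1}$.
\item If $b(v)=k+1$, then $v$ was on the list of round $k$ and was still unvisited when that round stopped at $u$. So $v$ follows $u$ on $Q_{k+1}$, and $c_{u,v}\le\gamma L_{k+1}\le\gamma L_{i+1}$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:stitch}, \ref{lem:buckets}, and \ref{lem:opt} give $\lat(\widehat P)\le2\gamma\cdot6\cdot16\cdot\lat(P^*)=192\gamma\lat(P^*)$. Algorithm \ref{alg:dl} runs in polynomial time, since there are $O(n^4)$ guesses and every budget is $O(n^3)$. Theorem \ref{thm:scaling} now yields the factor $\frac{25}{24}\cdot192\gamma=200\gamma$.
\end{proof}

\section{Finding Prize-Collecting Paths}\label{sec:pc}

This section proves Theorem \ref{thm:pc}. We work in the complete directed graph and write $\delta^{in}(S)$ for the set of edges entering $S$. A {\em circulation} is a nonnegative edge vector whose in-flow and out-flow agree at every node. We use the following two published results.

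\begin{theorem}[Svensson, Tarnawski, and V\'egh \cite{STV20}; Traub and Vygen \cite{TV22}]\label{thm:atsp}
For an absolute constant $\alpha$ (any fixed $\alpha>22$ will do), there is a deterministic polynomial-time algorithm with the following guarantee. Given an asymmetric metric $d$ on a set $U$ of at least two nodes, it finds a Hamiltonian cycle of cost at most $\alpha\sum_ed_ex_e$ for every circulation $x$ on $U$ with $x(\delta^{in}(S))\ge1$ for all $\emptyset\ne S\subsetneq U$.
\end{theorem}

\begin{theorem}[Frank \cite{Frank89}; Jackson \cite{Jackson88}]\label{thm:split}
Let $w$ be a non-isolated node of a loopless directed multigraph in which every node has equal in-degree and out-degree. Then some two edges $uw$ and $wv$ can be replaced by the edge $uv$ (or deleted, if $u=v$) without changing the maximum number of edge-disjoint $s$--$t$ paths for any distinct $s,t\ne w$.
\end{theorem}

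Fix the budget $L$ and the penalties $\pi$. Let $P$ be any rooted path with $c(P)\le L$; it is used only in the analysis. We begin by meeting the penalty bound with a constant number of paths.

\begin{lemma}\label{lem:cover}
In polynomial time we can find a set $U\subseteq V$ with $\pi(V-U)\le2\pi(V-P)$, and a partition of $U\cup\{r\}$ into paths $R_1,\dots,R_K$, such that $R_1$ starts at $r$ and
\begin{equation}\label{eq:cover}
\sum_{j=1}^Kc(R_j)+KL\le\gamma L .
\end{equation}
In particular, $K\le\gamma$.
\end{lemma}
\begin{proof}
The distances $d_{u,v}=\min\{c_{u,v},L\}$ form an asymmetric metric. Find a rational optimal solution $(x,y)$ of the following LP, separating the cut constraints by minimum cut computations.
\begin{align*}
\textbf{minimize}:\quad&\sum_{v\in V}\pi(v)(1-y_v)\\
\textbf{subject to}:\quad&x\text{ is a circulation on }V\cup\{r\}\text{ with }\textstyle\sum_ed_ex_e\le2L,\\
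&x(\delta^{in}(S))\ge y_v\qquad\forall\ v\in S\subseteq V,\\
&0\le y\le1 .
\end{align*}
Closing $P$ into a cycle adds at most $L$ to its $d$-cost, so the LP value is at most $\pi(V-P)$. Let $U=\{v:y_v\ge1/2\}$. Then $\pi(V-U)\le2\pi(V-P)$. If $U=\emptyset$, we take the single path $R_1=(r)$, so assume $U\neq\emptyset$.

We claim that Theorem \ref{thm:atsp}, applied to $d$ on $U\cup\{r\}$, returns a cycle $C$ of cost at most $4\alpha L$. To see this, choose a positive integer $\Delta$ with $\Delta x$ integral, and take $2\Delta x_e$ copies of each edge $e$. By Menger's theorem, this multigraph has $\Delta$ edge-disjoint $r$--$v$ paths for each $v\in U$. Apply Theorem \ref{thm:split} until all nodes of $V-U$ are isolated. The $d$-cost does not increase, by the triangle inequality. Dividing the multiplicities by $\Delta$ gives a circulation on $U\cup\{r\}$ of cost at most $4L$ that sends at least one unit into each nonempty $S\subseteq U$. Being a circulation, it sends the same amount into the complement of $S$. This proves the claim. (The algorithm does not construct the multigraph.)

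Delete from $C$ the edge entering $r$ and every other edge of $d$-cost $L$. This leaves paths $R_1,\dots,R_K$, some possibly single nodes, where $R_1$ starts at $r$. At least $K-1$ of the deleted edges have $d$-cost $L$, and $c=d$ on all remaining edges. Hence $\sum_jc(R_j)+(K-1)L\le4\alpha L$, which is \eqref{eq:cover}.
\end{proof}

\subsection{Merging the Paths}

There may be no short path through all of $U$. However, the clients of $U$ that lie on $P$ can be merged into one short path that keeps the order of each $R_j$. The argument is that of Feige and Singh \cite{FeigeS07}, and we give it in full.

\begin{lemma}\label{lem:merge}
Let $R'_1,\dots,R'_K$ be node-disjoint, possibly empty, paths whose nodes all lie on $P$, with $R'_1$ starting at $r$. Then some rooted path visits exactly their nodes, preserves the order of each $R'_j$, and has length at most $\sum_jc(R'_j)+K\cdot c(P)$.
\end{lemma}
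\begin{proof}
Write $u\prec v$ if $u$ comes before $v$ on $P$. We repeatedly remove a prefix from one of the paths and append it to the output. The {\em head} of a nonempty path is its first remaining node.

In each step, let $R'_j$ be the path with the $\prec$-least head. Initially this head is $r$. If all other paths are empty, append the rest of $R'_j$ and stop. Otherwise, let $v$ be the $\prec$-least head of the other paths, and let $u$ be the last node along $R'_j$ with $u\prec v$. Such a node exists, because the head of $R'_j$ qualifies. Move the prefix of $R'_j$ ending at $u$ to the output. All nodes left in $R'_j$ come after $v$ on $P$, so the next step starts at $v$. We call the edge $uv$ a {\em jump out of} $R'_j$.

This jump costs at most the length of the $u$--$v$ subpath of $P$. Every later jump out of $R'_j$ starts at a node that comes after $v$ on $P$. So the jumps out of $R'_j$ are charged to edge-disjoint subpaths of $P$, and together they cost at most $c(P)$. Every edge of the output that is not a jump is an edge of one of the given paths. Summing over $j$ gives the bound.
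\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pc}]
Compute $U$ and $R_1,\dots,R_K$ by Lemma \ref{lem:cover}. Call a rooted path {\em compatible} if its nodes lie in $U\cup\{r\}$ and the nodes it takes from each $R_j$ appear in their order on $R_j$. It may skip nodes. Among the compatible paths of length at most $\gamma L$, we output a path $Q$ minimizing $\pi(V-Q)$.

Dynamic programming finds $Q$. A state records the last node taken from each $R_j$ (if any), the current node, and the length so far, which is an integer between $0$ and $\gamma L$. A transition appends a client $v$ of some $R_j$ that lies beyond all nodes already taken from $R_j$, and earns $\pi(v)$. Thus we need a maximum-weight path from the initial state in an acyclic graph with at most $(n+2)^{K+1}(\gamma L+1)$ states. Since $K\le\gamma$ is a constant, the running time is as claimed.

To bound the penalty, obtain $R'_j$ from $R_j$ by shortcutting past the nodes not on $P$. This does not increase its length. By Lemma \ref{lem:merge} and \eqref{eq:cover}, some compatible path of length at most $\sum_jc(R_j)+KL\le\gamma L$ visits every client of $U$ that lies on $P$. Hence
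\[
\pi(V-Q)\le\pi(V-U)+\pi(V-P)\le3\,\pi(V-P).\qedhere
\]
\end{proof}

\section{Conclusion}

Once the lengths of the phases are guessed, \dl reduces to $O(\log n)$ independent prize-collecting path problems, and each of these needs at most one call to an \atsp algorithm. The proof bypasses the path integrality gap bound of \cite{FS20}. It does not reprove that bound, nor the better constant obtained there for regret metrics.

We have not tried to optimize the approximation factor, which is $18600$ for $\alpha=23$. The exponent of the running time is also large, about $4\alpha$, because of the dynamic program. It would be interesting to reduce either one substantially with an equally short argument.

\appendix

\section{Reduction to Integral Instances}\label{app:scaling}

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
Let $P^*$ be an optimal path for the given instance, with latency $OPT$. We produce polynomially many candidate paths and return the best one.

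The first candidate handles the case $OPT=0$. It visits the clients in nonincreasing order of $|Z(v)|$, where $Z(v)=\{w\in V:c_{v,w}=0\}$. If $OPT=0$, then every node is at distance $0$ to all nodes after it on $P^*$. For clients $u,v$ with $c_{u,v}>0$ we therefore have $c_{v,u}=0$, so $Z(u)\subseteq Z(v)-\{v\}$ and the candidate visits $v$ before $u$. Hence it has latency $0$.

Now suppose $OPT>0$. Let $D$ be the largest length of an edge of $P^*$, so $0<D\le OPT$. We try every positive distance as the value of $D$. Put $\eta=D/(24n^2)$, and define $c'_{u,v}=\lfloor c_{u,v}/\eta\rfloor+1$ for $u\ne v$ and $c'_{u,u}=0$. The inequality $\lfloor a+b\rfloor\le\lfloor a\rfloor+\lfloor b\rfloor+1$ shows that $c'$ is an asymmetric metric, so it defines an integral instance. Also $c\le\eta c'\le c+\eta$ on every edge.

For the correct $D$ we have $c'(P^*)\le n(24n^2+1)\le25n^3$. Write $\lat'$ for latency under $c'$, and let $P$ be the output of the assumed algorithm on $c'$. Then
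\[
\lat(P)\le\eta\lat'(P)\le\beta\,\eta\lat'(P^*)\le\beta\,(OPT+n^2\eta)\le\tfrac{25}{24}\,\beta\cdot OPT.\qedhere
\]
\end{proof}

\end{document}
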